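\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\lows{\underline{s}}
\newcommand\ups{\overline{s}}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\ceil[1]{\left\lceil#1\right\rceil}

\begin{document}

\title[Non-defectivity of $\PP^m\times\PP^n$ with $\OO(1,2)$ by one degeneration]
{Non-defectivity of Segre-Veronese varieties $\PP^m\times\PP^n$ embedded by $\OO(1,2)$ follows from a single degeneration}
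\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N07; Secondary 15A69}
\keywords{Secant varieties, Segre-Veronese varieties, non-defectivity, degeneration}

\begin{abstract}
We give a short proof of the theorem of Dole\v{z}\'alek and Ken that $\PP^m\times\PP^n$ embedded by $\OO(1,2)$ has no defective secant varieties when $m\geq3$ and $n$ satisfies an explicit cubic bound in $m$. One degeneration splits the problem into $m+1$ questions about quadrics, which are answered by linear algebra. The proof covers the subabundant and the superabundant case, needs no computer, and quotes only Terracini's lemma. The same method also gives non-defectivity for $m\geq9$ and $n\geq\max\{64,4m^{2/3}\}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A count of parameters predicts the dimension of each secant variety of a projective variety, and it is an old problem to decide when the prediction fails. For varieties of decomposable tensors, the answer determines the rank of a general tensor. Alexander and Hirschowitz \cite{AH} found all the failures for Veronese varieties, and Brambilla and Ottaviani \cite{BO} simplified their proof, especially for cubics. For Segre varieties there are many partial results, among them those of Strassen \cite{Str}, Lickteig \cite{Lic}, and Abo, Ottaviani and Peterson \cite{AOP}.

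Segre-Veronese varieties are best understood in high degree. Galuppi and Oneto \cite{GO} showed that with two factors there are no defective cases once both degrees are at least $3$. Abo, Brambilla, Galuppi and Oneto \cite{ABGO} extended this to any number of factors. In bidegree $(1,d)$ with $d\geq3$, Bernardi, Carlini and Catalisano \cite{BCC} determined the dimension of the $s$-th secant variety for all $s$ outside a short interval.

Bidegree $(1,2)$ is more delicate, because double points impose dependent conditions on quadrics. Abo and Brambilla \cite{AB} classified the defective cases of $\PP^m\times\PP^n$ with $m\leq2$, which form an infinite family with $m=2$ and $n$ odd. For all $n\geq m-2$, they proved that the $s$-th secant variety is non-defective if
\[
    s\leq\lows:=\floor{\frac{(m+1)(n-m+2)}2}.
\]
Dole\v{z}\'alek and Ken showed that for large $n$ the next secant variety, of index $\ups:=\lows+1$, fills the ambient space. This gave them the following result.

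\begin{theorem}[{\cite[Theorem 1.1]{DK}}]
    \label{thrm:main}
    Let $m\geq3$. Assume that $n\geq m^3-m-3$ if $m$ is even and $n$ is odd, and that $n\geq\ceil{\frac{m^3-2m-5}2}$ in all other cases. Then every secant variety of $\PP^m\times\PP^n$ embedded by $\OO(1,2)$ has the expected dimension.
\end{theorem}

Their proof, the only earlier one we know of, is a nested induction modeled on \cite{BO}. In its arXiv version, it uses the results of \cite{AB}, about twenty auxiliary families of configurations, and $44$ base cases checked by computer, the largest involving a matrix with more than $67\,000$ rows.

We prove Theorem~\ref{thrm:main} directly, through Theorems~\ref{thrm:sub} and~\ref{thrm:super}, with no induction on $m$ or $n$ and no base cases. We divide the $s$ points into $m+1$ clusters and let the $\PP^m$-components of the $i$-th cluster tend to the $i$-th coordinate point. The span of the tangent spaces then splits into $m+1$ spaces of quadrics, but it loses one dimension for each pair of points in a common cluster. The limit of the spans retains this dimension, and the direction of approach decides in which summand it appears. We choose the directions so that the summands are evenly filled.

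Several ingredients have precedents. Splitting along a decomposition of the linear factor is the method of \cite{AOP}, \cite[Section 2]{AB} and \cite{BCC}. Limits of colliding points are applied to secant varieties in \cite{GO}, and moving points by different powers of a parameter underlies the tropical approach of Draisma \cite{Dra}. The reduction to the two values $\lows$, $\ups$ is taken from \cite{AB,DK}. What we add is the redistribution of the lost dimensions among the summands, together with the independence statement of Lemma~\ref{lem:quadrics}.

The method is not confined to the cubic range. As a by-product, which is not needed for Theorem~\ref{thrm:main}, we obtain the following.

\begin{theorem}
    \label{thrm:beyond}
    If $m\geq9$ and $n\geq\max\{64,4m^{2/3}\}$, then every secant variety of $\PP^m\times\PP^n$ embedded by $\OO(1,2)$ has the expected dimension.
\end{theorem}

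Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:configs} describes the degeneration and derives from it a numerical criterion for non-defectivity. We use the criterion to prove Theorem~\ref{thrm:main} in Section~\ref{sec:strategy} and Theorem~\ref{thrm:beyond} in Section~\ref{sec:beyond}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Secant varieties and tangent spaces}

We assume $m\geq3$ throughout. Let $U$ and $V$ be complex vector spaces of dimensions $m+1$ and $n+1$. Fix a basis $e_0,\dots,e_m$ of $U$ and put $N:=\dim\Sym^2V=\binom{n+2}2$. Our variety is
\[
    X=\{[u\otimes v^2]\}\subseteq\PP(U\otimes\Sym^2V),
\]
and its affine tangent space at $[u\otimes v^2]$ is
\[
    T(u,v)=U\otimes v^2+u\otimes vV,
\]
of dimension $m+n+1$.

The secant variety $\sigma_s(X)$ is the closure of the union of the spans of $s$ points of $X$. By Terracini's lemma \cite{Ter}, the sum of the affine tangent spaces at $s$ general points of $X$ has dimension $\dim\sigma_s(X)+1$. By semicontinuity, the sum at any $s$ points has at most this dimension. We always have
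\[
    \dim\sigma_s(X)+1\leq\min\{s(m+n+1),\,(m+1)N\},
\]
and $\sigma_s(X)$ is \emph{non-defective}, or has the \emph{expected dimension}, when equality holds.

We call $s$ \emph{subabundant} if $s(m+n+1)\leq(m+1)N$, and \emph{superabundant} if $s(m+n+1)\geq(m+1)N$. Non-defectivity says that general tangent spaces are independent in the first case, and that they span in the second. It therefore passes from a subabundant $s$ to all smaller values, and from a superabundant $s$ to all larger ones.

\subsection{The arithmetic of the bounds}

As in \cite{DK}, we call $(m,n)$ \emph{ugly} when $m$ is even and $n$ is odd, and \emph{nice} otherwise. Put $\ell:=n-m+2$, so that $\lows=\floor{(m+1)\ell/2}$. The cubic bounds enter only through the next lemma.

\begin{lemma}
    \label{lem:arithmetic}
    Under the hypotheses of Theorem~\ref{thrm:main}, we have $\ell\geq0$, and $\ups$ is superabundant.
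\end{lemma}
\begin{proof}
    Both bounds exceed $m$, so $\ell\geq0$. Write $2\ups=(m+1)\ell+\varepsilon$, where $\varepsilon=1$ for ugly pairs and $\varepsilon=2$ for nice pairs. From $2N=(m+n+1)\ell+m(m-1)$ we get
    \[
        2\bigl(\ups(m+n+1)-(m+1)N\bigr)=\varepsilon(m+n+1)-(m^3-m).
    \]
    In both cases the hypothesis gives $\varepsilon(m+n+1)\geq m^3-3\geq m^3-m$.
\end{proof}

\section{Colored configurations}
\label{sec:configs}

In this section we turn non-defectivity into a counting problem. The indices of $e_0,\dots,e_m$ are read modulo $m+1$.

\begin{definition}
    \label{def:config}
    Let $s=s_0+\dots+s_m$ with integers $s_i\geq0$. A \emph{point} is a pair $(i,p)$ with $i\in\ZZ/(m+1)$ and $0\leq p<s_i$. It belongs to \emph{cluster} $i$ and has \emph{height} $p$. A \emph{colored configuration} of $s$ points assigns to each point a \emph{color} $c(i,p)\in\ZZ/(m+1)$ with $c(i,p)\neq i$.

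    The \emph{load} of a color $j$ is
    \begin{equation}
        \label{eq:load}
        w_j:=s+ns_j-\binom{s_j}2+\sum_{c(i,p)=j}p,
    \end{equation}
    and its \emph{deficit} is $N-w_j$.
\end{definition}

The heights in cluster $i$ add up to $\binom{s_i}2$, so
\begin{equation}
    \label{eq:total}
    w_0+\dots+w_m=s(m+n+1).
\end{equation}
Our colorings will be small modifications of the \emph{standard coloring} $c(i,p)=i+1$.

\begin{definition}
    \label{def:admissible}
    A \emph{guest} of $j$ is a point of color $j$ outside cluster $j-1$. Let $G_j$ be the set of points $(i,q)$ such that $(i,p)$ is a guest of $j$ for some $p\geq q$, and put
    \[
        d_j:=n+1-s_{j-1}-s_j.
    \]
    The configuration is \emph{admissible} if for every $j$:
    \begin{enumerate}[label={\textup{(A\arabic*)}}]
        \item\label{A1} $d_j\geq1$, and each cluster contains at most $d_j-1$ guests of $j$;
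        \item\label{A2} $|G_j|\leq n+1-s_j$.
    \end{enumerate}
\end{definition}

Note that $G_j$ is disjoint from clusters $j-1$ and $j$.

\begin{example}
    \label{ex:basic}
    The smallest case of Theorem~\ref{thrm:main} is $(m,n)=(3,8)$, where $N=45$ and $\ups=15$. Take $(s_0,\dots,s_3)=(4,4,3,4)$, so that $(d_0,\dots,d_3)=(1,1,2,2)$. The standard coloring has loads $(47,47,42,44)$. Now give the points $(3,2)$ and $(0,2)$ color $2$, and the point $(1,1)$ color $3$. All four loads become $45$. The new configuration is admissible, with $|G_2|=6$ and $|G_3|=2$. By Proposition~\ref{prop:criterion} below, $\sigma_{15}(X)$ is the whole of $\PP^{179}$.
\end{example}

Given a colored configuration, choose a general vector $v_{i,p}\in V$ for each point, and let $V_i$ be the span of the vectors of cluster $i$. Define $W_j\subseteq\Sym^2V$ to be the span of
\begin{itemize}
    \item the subspace $V_jV$,
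    \item the squares $v_{i,p}^2$ with $i\neq j$,
    \item the products $v_{i,p}v_{i,q}$ with $c(i,p)=j$ and $q<p$.
\end{itemize}

\begin{lemma}
    \label{lem:degeneration}
    For every colored configuration, $\dim\sigma_s(X)+1\geq\sum_j\dim W_j$.
\end{lemma}
\begin{proof}
    For $\tau\neq0$, put
    \[
        u_{i,p}:=e_i+\tau^{s_i-p}e_{c(i,p)}.
    \]
    The sum of the $s$ tangent spaces $T(u_{i,p},v_{i,p})$ contains the following tensors, where $y$ runs through a basis of $V$, the index $j$ is arbitrary, and $q<p$:
    \begin{gather*}
        u_{i,p}\otimes v_{i,p}y,\qquad\qquad e_j\otimes v_{i,p}^2,\\
        \tau^{p-s_i}(u_{i,p}-u_{i,q})\otimes v_{i,p}v_{i,q}
        =\bigl(e_{c(i,p)}-\tau^{p-q}e_{c(i,q)}\bigr)\otimes v_{i,p}v_{i,q}.
    \end{gather*}
    All of them are polynomial in $\tau$, and their values at $\tau=0$ span $\bigoplus_je_j\otimes W_j$. For general $\tau$, the dimension of their span is at least its value at $\tau=0$.
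\end{proof}

\begin{lemma}
    \label{lem:quadrics}
    If the configuration is admissible, then $\dim W_j=\min\{w_j,N\}$ for all $j$.
\end{lemma}
\begin{proof}
    By generality, any $n+1$ or fewer of the chosen vectors are linearly independent. Put $\bar V:=V/V_j$; we keep the same names for vectors and their images in $\bar V$. The kernel of $\Sym^2V\to\Sym^2\bar V$ is $V_jV$, of dimension $(n+1)s_j-\binom{s_j}2$. By \eqref{eq:load}, the definition of $W_j$ lists exactly $w_j-\dim V_jV$ squares and products. We have to show that in $\Sym^2\bar V$ these are independent or span the whole space. We take them in three batches.

    \emph{The squares and products from cluster $j-1$.} The vectors of this cluster form a basis of a subspace $A\subseteq\bar V$ of codimension $d_j$. The elements of this batch are distinct monomials in that basis, so they are independent in $\Sym^2A$.

    \emph{The squares $v_\alpha^2$ with $\alpha\in G_j$, and all remaining products.} We claim that these are independent modulo $\Sym^2A$. Written in terms of symmetric tensors, a relation has the form
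    \[
        \sum_{\alpha,\beta\in G_j}M_{\alpha\beta}\,v_\alpha\otimes v_\beta\in A\otimes A.
    \]
    Here $M$ is a symmetric matrix, and an off-diagonal entry $M_{\alpha\beta}$ can be non-zero only if $\alpha$ and $\beta$ lie in the same cluster and the higher of the two is a guest of $j$. Apply the projection $\pi\colon\bar V\to\bar V/A$ to the second factor. The vectors $v_\alpha$, $\alpha\in G_j$, are independent in $\bar V$ by \ref{A2}, so
    \begin{equation}
        \label{eq:row}
        \sum_{\beta\in G_j}M_{\alpha\beta}\,\pi(v_\beta)=0\qquad\text{for every }\alpha\in G_j.
    \end{equation}
    Suppose $M\neq0$, and choose a non-zero row whose index $\alpha$ has the least height. By symmetry, $M_{\alpha\beta}=0$ whenever $\beta$ is lower than $\alpha$. The row is thus supported on $\alpha$ and on the guests of $j$ in the cluster of $\alpha$. By \ref{A1}, it has at most $d_j$ non-zero entries. But any $d_j$ or fewer of the vectors $\pi(v_\beta)$ are independent, since $s_{j-1}+s_j+d_j=n+1$. This contradicts \eqref{eq:row} and proves the claim.

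    \emph{The remaining squares.} These are squares of general vectors that have not been used so far. Squares span $\Sym^2\bar V$, so each of them raises the dimension by one until the space is filled.
\end{proof}

\begin{prop}
    \label{prop:criterion}
    Suppose that some admissible colored configuration of $s$ points has all deficits non-negative or all deficits non-positive. Then $\sigma_s(X)$ is non-defective.
\end{prop}
\begin{proof}
    The two lemmas give $\dim\sigma_s(X)+1\geq\sum_j\min\{w_j,N\}$. In the first case, the right-hand side is $s(m+n+1)$ by \eqref{eq:total}. In the second, it is $(m+1)N$.
\end{proof}

\section{Coloring strategy for $\OO(1,2)$}
\label{sec:strategy}

In this section, $\delta_j$ always denotes the deficit of $j$ in the \emph{standard} coloring. By \eqref{eq:load} and the equality $n+1-s_j=s_{j-1}+d_j$,
\begin{equation}
    \label{eq:deficit}
    \begin{split}
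        \delta_j&=\binom{n+2-s_j}2-\binom{s_{j-1}+1}2-(s-s_{j-1}-s_j)\\
        &=d_js_{j-1}+\binom{d_j+1}2-(s-s_{j-1}-s_j).
    \end{split}
\end{equation}
The last bracket is the total size of the other $m-1$ clusters. Our cluster sizes will differ from each other by at most one, so this bracket is at most $(m-1)(s_{j-1}+1)$. Hence
\begin{equation}
    \label{eq:positive}
    d_j\geq m-1\quad\Longrightarrow\quad\delta_j\geq\binom m2-(m-1)>0.
\end{equation}

\subsection{The subabundant case}

Here the standard coloring suffices, and we recover the theorem of Abo and Brambilla \cite{AB} for $m\geq3$.

\begin{theorem}
    \label{thrm:sub}
    If $\ell\geq0$, then $\sigma_s(X)$ is non-defective for all $s\leq\lows$.
\end{theorem}
\begin{proof}
    For $0\leq i\leq m$, let
    \begin{equation}
        \label{eq:sizes}
        s_i=\begin{cases}
            \floor{\ell/2}, & \text{if $i$ is even,}\\
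            \ceil{\ell/2}, & \text{if $i$ is odd.}
        \end{cases}
    \end{equation}
    These sizes add up to $\lows$. For every $j$ we have $s_{j-1}+s_j\leq\ell$, that is, $d_j\geq m-1$. The standard coloring has no guests, so it is admissible, and its deficits are positive by \eqref{eq:positive}. Thus $\lows$ is subabundant by \eqref{eq:total}, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{The superabundant case}

One more point overloads one or two colors. We pass their excess on to the others, as in Example~\ref{ex:basic}.

\begin{theorem}
    \label{thrm:super}
    If $\ell\geq0$ and $\ups$ is superabundant, then $\sigma_s(X)$ is non-defective for all $s\geq\ups$.
\end{theorem}
\begin{proof}
    It suffices to treat $s=\ups$. Take the sizes \eqref{eq:sizes} and increase $s_0$ by one. They still differ by at most one, and $s_0$ is now maximal among them. We have
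    \[
        d_1=m-2,\qquad d_2=\dots=d_m=m-1,\qquad
        d_0=\begin{cases}
            m-2, & \text{if $(m,n)$ is nice,}\\
            m-1, & \text{if $(m,n)$ is ugly.}
        \end{cases}
    \]
    Call a color $j$ a \emph{donor} if $d_j=m-2$ and a \emph{receiver} if $d_j=m-1$. In the nice case, the donors are $0,1$ and the receivers are $2,\dots,m$. In the ugly case, the only donor is $1$ and the receivers are $2,\dots,m+1$, where $m+1$ stands for color $0$. We order donors and receivers as listed.

    \smallskip
    \emph{Step 1: the initial deficits.} We claim that
    \begin{align}
        0&<-\delta_j<s_{j-1} &&\text{for every donor $j$,}\label{eq:donor}\\
        \delta_h&>0\quad\text{and}\quad\delta_h-\delta_1\leq n-s_h &&\text{for every receiver $h$.}\label{eq:receiver}
    \end{align}
    For a receiver, $\delta_h>0$ is \eqref{eq:positive}. From \eqref{eq:deficit} and $s_0\geq s_{h-1}$ we also get
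    \[
        \delta_h-\delta_1=(m-1)s_{h-1}-(m-2)s_0+m-2\leq s_{h-1}+m-2=n-s_h.
    \]
    For a donor, $s_{j-1}+s_j=\ell+1$, so $s_{j-1}\geq\ell/2$ and
    \[
        s-s_{j-1}-s_j=\lows-\ell\leq(m-1)\ell/2\leq(m-1)s_{j-1}.
    \]
    Now \eqref{eq:deficit} gives $\delta_j\geq\binom{m-1}2-s_{j-1}>-s_{j-1}$. Finally, the deficits have a non-positive sum, by \eqref{eq:total} and superabundance. In the ugly case, this forces $\delta_1<0$. In the nice case, it gives $\delta_0+\delta_1\leq-(m-1)$, while $|\delta_1-\delta_0|=(m-2)|s_0-s_m|\leq m-2$ by \eqref{eq:deficit}. So $\delta_0$ and $\delta_1$ are both negative.

    \smallskip
    \emph{Step 2: recoloring.} Start from the standard coloring. To \emph{discharge} a color $j$ whose current deficit is $-t<0$, take the first receiver $h$ whose current deficit is positive, and change the color of the point $(j-1,t)$ from $j$ to $h$. The deficit of $j$ becomes zero, that of $h$ drops by $t$, and the others are unchanged.

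    A \emph{run} begins by discharging a donor. If this makes the deficit of the receiver negative, that receiver is discharged next, and so on; otherwise the run ends. We perform one run for each donor in order, and we stop altogether as soon as no deficit is positive. A discharged color keeps deficit zero forever, so each color is discharged at most once. When the process ends, either no deficit is positive or none is negative.

    We must check that each move is legal. First, the point $(j-1,t)$ has to exist, that is, $t<s_{j-1}$. For the first move of a run, this is \eqref{eq:donor}. Later moves of the run have strictly smaller $t$, and the cluster sizes differ by at most one, so it holds for them too.

    Second, we need $h\not\equiv j-1\pmod{m+1}$. The very first move has $j\in\{0,1\}$ and $h=2$, which is allowed because $m\geq3$. A second run occurs only in the nice case, and its first move has $j-1=0$, which is then not a receiver. Every other move goes from a receiver to a later one, so $0<h-j<m$.

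    \smallskip
    \emph{Step 3: admissibility.} A donor has no guests and has $d_j=m-2\geq1$, so it satisfies \ref{A1} and \ref{A2}. Let $h$ be a receiver. At most one point of each cluster has been recolored and $d_h=m-1\geq2$, so \ref{A1} holds.

    Each run gives $h$ at most one guest. If $h$ has at most one guest in total, then $G_h$ lies in a single cluster, so $|G_h|\leq s_{h-1}+1\leq n+1-s_h$. Otherwise $h$ has a guest of height $t$ from the first run and one of height $t'$ from the second. Its deficit was still positive after the first run, so $t\leq\delta_h-1$. The second run started from color $1$, so $t'\leq-\delta_1$. By \eqref{eq:receiver},
    \[
        |G_h|=t+t'+2\leq\delta_h-\delta_1+1\leq n+1-s_h.
    \]
    Thus \ref{A2} holds as well, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
    By Lemma~\ref{lem:arithmetic}, Theorems~\ref{thrm:sub} and~\ref{thrm:super} both apply. Since $\ups=\lows+1$, together they cover every $s$.
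\end{proof}

\section{Beyond the cubic range}
\label{sec:beyond}

For larger $m$, condition \ref{A1} allows several guests from one cluster. This leaves enough room to make all loads equal up to one.

\begin{proof}[Proof of Theorem~\ref{thrm:beyond}]
    Put $\kappa:=N/(m+n+1)$ and $k:=\floor\kappa$. By hypothesis, both $m$ and $n$ are at most $n^{3/2}/8$. Hence $4\sqrt n\,(m+n+1)\leq n^2+4\sqrt n\leq2N$, that is, $\kappa\geq2\sqrt n$. Moreover,
    \[
        n-2\kappa-6=\frac{(m-8)(n-6)-56}{m+n+1}>0.
    \]
    Therefore
    \[
        k\geq16,\qquad k\geq2\sqrt n-1,\qquad n-2k\geq7.
    \]

    Since $(m+1)k$ is subabundant and $(m+1)(k+1)$ is superabundant, we may assume that $x:=s/(m+1)$ lies in $[k,k+1]$. Define
    \[
        s_j:=\floor{jx}-\floor{(j-1)x},\qquad
        t_j:=n+n\floor{jx}-\floor{njx}+\binom{k+1}2-\binom{s_j}2.
    \]
    Both depend only on $j$ modulo $m+1$, and the $s_j$ add up to $s$. We have $s_j\in\{k,k+1\}$, so $d_j\geq n-2k-1\geq6$ and $0\leq t_j\leq n+k$.

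    Each $t_j$ is a sum of at most $\min_id_i-1$ distinct elements of $\{1,\dots,k-1\}$. Indeed, for $g\leq k-1$, a greedy choice writes every integer from $0$ to $(k-1)+\dots+(k-g)$ as a sum of at most $g$ such elements. If $n\leq3k$, take $g=5$ and note that $5k-15\geq n+k$. If $n>3k$, then all $d_i\geq k$, so we may take $g=k-1$. This suffices because
    \[
        \binom k2-k=\frac{k(k-3)}2\geq(2\sqrt n-1)(\sqrt n-2)\geq n.
    \]

    Start from the standard coloring. For each $j$, choose at most $\min_id_i-1$ points of cluster $j-1$ whose heights add up to $t_j$, and change their color from $j$ to $j+1$. Then \ref{A1} holds. All guests of $j$ lie in cluster $j-2$, so $|G_j|\leq k+1\leq n+1-s_j$, and \ref{A2} holds too. The loads are
    \begin{align*}
        w_j&=s+ns_j-\binom{s_j}2+\binom{s_{j-1}}2-t_j+t_{j-1}\\
        &=s+\floor{njx}-\floor{n(j-1)x}.
    \end{align*}
    These integers differ by at most one, so they are all at most $N$ or all at least $N$. Proposition~\ref{prop:criterion} completes the proof.
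\end{proof}

\end{document}
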